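\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Quotients by Solvable Groups and the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let a connected solvable group $G$, in standard form over a ring,
  act on $\Spec(R)$. By a theorem of Kemper, inverting a suitable
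  semi-invariant $c$ produces a universal geometric quotient that is a
  trivial bundle with fiber $\mathbb{A}^k \times \Gm^r$, and $(R_c)^G$
  can be computed without Gr\"obner bases. This paper gives a short
  proof in the same generality. The semi-invariant and the coordinates
  on the fiber are read off from the polynomials that define the
  action, by means of the binomial theorem. No quotient by a subgroup
  is formed.
\end{abstract}

\maketitle

\section*{Introduction}

The orbits of a connected solvable group have a simple shape, and
generically they fit together in a simple way. Over an algebraically
closed field, Rosenlicht showed that each orbit is a product of an
affine space and a torus \cite[Theorem~5]{Ro63}, and that the rational
quotient has a cross section \cite[Theorem~10]{Ro56}. For unipotent
groups, geometric quotients of principal open subsets were constructed
by Greuel and Pfister~\cite{GP} and by Sancho de Salas~\cite{Sa}.
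Popov \cite[Theorem~3]{Po} and, over any field and for split groups,
Brion \cite[Theorem~2]{Br} proved that the quotient is a trivial
bundle on a dense open subset. Both treat varieties, and both use
Rosenlicht's theorem on generic quotients and Sumihiro's embedding
theorem.

Kemper \cite[Section~5]{Ke} obtained such a product decomposition,
which he calls an excellent quotient, for affine schemes over any
ring, together with an algorithm. His proof develops local slices for
$\Ga$ and for $\Gm$, shows that excellent quotients can be composed,
and then divides out a normal series one factor at a time. Two further
sections are needed to make the denominators semi-invariant, so that
the rest of the group still acts after each step.

The aim of this paper is to prove Kemper's theorem
(Theorem~\ref{tMain} below) without any of these intermediate results.
The action assigns to each $a \in R$ a polynomial $\Phi(a)$ in the
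coordinates of $G$. Up to lexicographically smaller terms, the group
law of $G$ is that of a semidirect product of a vector group and a
torus. The binomial theorem then shows that the top coefficients of
$\Phi(a)$ are semi-invariants of the whole group, and that certain
other coefficients can serve as coordinates on the orbits. We try to
express $a$ in the coordinates found so far by cancelling top terms.
If this fails, the offending term supplies a new or better coordinate,
and that can happen only finitely often. This one argument gives both
the existence statement and the algorithm.

Several ingredients have been used before. For $G = \Ga$, the
combination of binomial coefficients and cancellation of top terms is
a known method, see Crachiola and Makar-Limanov \cite[Lemma~2.2]{CM}
and, for arbitrary rings, Kuroda \cite[Theorem~4.1]{Ku}. The
cancellation is the subduction of Robbiano and Sweedler~\cite{RS}.
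Kharchenko~\cite{Kh} applies the comultiplication to leading terms in
a similar spirit, to find generators of coideal subalgebras of Hopf
algebras. Passing to coefficients in order to obtain semi-invariant
denominators, and improving a candidate until it works for all
generators, are devices that Kemper uses for one factor of the group
at a time. What we add is Lemma~\ref{lBinom}, which lets the method
for $\Ga$ work for all of $G$ at once.

Section~\ref{sTop} proves this lemma, Section~\ref{sFrames} constructs
the coordinates, and Section~\ref{sQuotient} deduces the theorem. Our
statement differs from Kemper's in two places. The algorithmic part
refers to our algorithm, which solves the same problem under the same
assumptions as his; we do not compare running times. And the dimension
formula carries a Noetherian hypothesis, which is not stated
in~\cite{Ke} but without which the formula is false. A counterexample
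is given in Section~\ref{sHyp}, along with a remark on the definition
of the groups.

\section{Top terms} \label{sTop}

In this section we bring the group law into triangular shape and draw
one consequence for actions. We work over a commutative ring $K$, and
points of schemes take values in arbitrary $K$-algebras. By a
\emph{character} we mean a power product of
$t_1^{\pm 1},\ldots,t_m^{\pm 1}$.

\begin{defi}[{\cite[Section~4]{Ke}}] \label{dStandard}
  A group scheme
  $G = \Spec K[z_1,\ldots,z_l,t_1^{\pm 1},\ldots,t_m^{\pm 1}]$ is in
  \emph{standard solvable form} if
  \begin{enumerate}
  \item for $0 \le i \le l$, the equations $z_{i+1} = \cdots = z_l = 0$
    and $t_1 = \cdots = t_m = 1$ define a normal subgroup $G_i$,
  \item each $z_i \colon G_i \to \Ga$ is a homomorphism,
  \item $t = (t_1,\ldots,t_m) \colon G \to \Gm^m$ is a homomorphism,
    and
  \item there are characters $\chi_i$ with
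    $z_i(g h g^{-1}) = \chi_i(g) z_i(h)$ for $g \in G$, $h \in G_i$.
  \end{enumerate}
\end{defi}

Over an algebraically closed field, the classical structure theory
provides such coordinates on every connected solvable linear algebraic
group (see \cite[Section~4]{Ke} for references). Kemper records~(4) as
a consequence of (1)--(3). Remark~\ref{rCharacters} shows that
assuming it costs no generality.

Let $\lambda_i(w) \in G_i$ be the point with $z_i = w$, all other
$z_j = 0$, and $t = 1$, and let $\tau(t)$ be the point with $z = 0$
and the given $t$. As morphisms of schemes, $\lambda_i$ and $\tau$ are
sections of the homomorphisms in (2) and~(3), whose kernels are
$G_{i-1}$ and $G_l$. So every $g \in G$ factors uniquely as
\begin{equation} \label{eqFactor}
  g = \lambda_1(w_1) \cdots \lambda_l(w_l)\, \tau(t).
\end{equation}
Thus $(w,t)$ is another coordinate system on $G$. It also satisfies
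(1)--(4), since it defines the same subgroups $G_i$ and $w_i = z_i$ on
$G_i$. \emph{From now on we use these coordinates, and write $z_i$ for
  $w_i$.}

Fix $i$ and split~\eqref{eqFactor} after the $i$th factor as
$g = g_1 g_2$. Then $g_1 \in G_i$ and $z_i(g) = z_i(g_1)$. Multiplying
$g$ on the left by $g_0 \in G_i$ changes only $g_1$, so it adds
$z_i(g_0)$ to $z_i(g)$. Applying this twice to
$g h = g_1 \cdot (g_2 h_1 g_2^{-1}) \cdot g_2 h_2$ gives
\begin{equation} \label{eqLaw}
  z_i(g h) = z_i(g) + \chi_i(g) z_i(h) + z_i(g_2 h_2),
\end{equation}
where the last summand involves only the coordinates
$z_{i+1},\ldots,z_l,t$ of $g$ and $h$.

Now let $G$ act on $\Spec(R)$, and let
$\Phi \colon R \to R[z,t^{\pm 1}]$ be the homomorphism with
$\Phi(a)(g,\xi) = a(g \xi)$. Setting $g = 1$ shows that it is
injective. An element $a$ is a \emph{semi-invariant} of weight $\chi$,
a character, if $\Phi(a) = \chi a$, and an \emph{invariant} if
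$\Phi(a) = a$.

A \emph{term} of degree $e \in \NN_0^l$ is an expression
$\gamma \chi z^e$ with $0 \ne \gamma \in R$ and $\chi$ a character. We
compare degrees lexicographically, so that $z_i$ has larger degree
than any power product of $z_{i+1},\ldots,z_l$. This is a
well-ordering compatible with addition. For $a \ne 0$, the terms of
largest degree in $\Phi(a)$ are called the \emph{top terms} of $a$,
and their degree is $\deg(a)$. Throughout, ``$+ \cdots$'' stands for
terms of smaller degree than those displayed.

\begin{lemma} \label{lBinom}
  Let $\gamma \chi z^e$ be a top term of $a \in R$.
  \begin{enumerate}
  \item[(a)] $\gamma$ is a semi-invariant of weight $\chi$.
  \item[(b)] For $0 < j \le e_i$, the coefficient $v \in R$ of the
    monomial $\chi z^e (\chi_i/z_i)^j$ in $\Phi(a)$ satisfies
    \[
    \Phi(v) = \binom{e_i}{j} \gamma \chi z_i^j + \cdots.
    \]
  \end{enumerate}
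\end{lemma}

\begin{proof}
  Write $\Phi(a) = \sum_\mu a_\mu \mu$ with $\mu$ running through the
  monomials in $z$ and $t^{\pm 1}$. Let $(z,t)$ and $(z',t')$ be the
  coordinates of $g$ and $h$. The identity
  $a(g(h \xi)) = a((g h)\xi)$ says that $\Phi(a_\nu)$, written in the
  primed variables, is the coefficient of the unprimed monomial $\nu$
  in $\sum_\mu a_\mu \mu(g h)$. Give $z_i'$ the same degree as $z_i$.
  Then the last summand of~\eqref{eqLaw} has smaller degree than the
  first two, so
  \[
  \sum_\mu a_\mu \mu(g h) = \sum_\psi a_{\psi z^e}\, \psi(t) \psi(t')
  \prod_{i=1}^l \bigl(z_i + \chi_i(t) z_i'\bigr)^{e_i} + \cdots,
  \]
  where $\psi$ runs through the characters. In the displayed part of
  the right side, $\nu = \chi z^e$ has the coefficient
  $\gamma \chi(t')$, and $\nu = \chi z^e (\chi_i/z_i)^j$ has the
  coefficient $\binom{e_i}{j} \gamma \chi(t') (z_i')^j$. The omitted
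  part contributes only terms of degree less than $e - \deg(\nu)$ to
  the coefficient of $\nu$. In the first case there are no such terms,
  and in the second they have smaller degree than $(z_i')^j$.
\end{proof}

\section{Frames} \label{sFrames}

In this section we assume $R \ne 0$ and construct coordinates along
the orbits.

If $c \in R$ is a semi-invariant, then $\Phi(c)$ is invertible in
$R_c[z,t^{\pm 1}]$, so $\Phi$ extends to $R_c$ and Lemma~\ref{lBinom}
applies there. We allow $R_c = 0$. Such localizations can be iterated.
Indeed, let $\delta \in R_c$ be a nonzero semi-invariant with
numerator $b \in R$. Then $c^N (\Phi(b) - \psi b) = 0$ for some
character $\psi$ and some $N \ge 1$. So $c' = c^N b$ is a nonzero
semi-invariant in $R$, and $R_{c'} = (R_c)_\delta$. We refer to the
passage from $c$ to $c'$ as \emph{inverting} $\delta$.

\begin{defi} \label{dFrame}
  A \emph{frame} consists of
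  \begin{itemize}
  \item a nonzero semi-invariant $c \in R$,
  \item a set $I \subseteq \{1,\ldots,l\}$ and, for $i \in I$,
    integers $d_i > 0$ and elements $u_i \in R_c$ with
    $\Phi(u_i) = z_i^{d_i} + \cdots$,
  \item a group $L$ of characters with a basis
    $\omega_1,\ldots,\omega_r$, and invertible semi-invariants
    $s_1,\ldots,s_r \in R_c$ with these weights.
  \end{itemize}
  We write $B := (R_c)^G$ and call the frame \emph{complete} if
  $R_c = B[u,s^{\pm 1}]$. Another frame is \emph{better} if it has a
  larger $L$, a larger $I$, or a smaller $d_i$, while the remaining
  data among $L$, $I$ and the $d_i$ are the same.
\end{defi}

There is a trivial frame, with $c = 1$, $I = \emptyset$ and $r = 0$. A
frame remains a frame when a nonzero semi-invariant is inverted. Since
ascending chains of subgroups of $\ZZ^m$ stabilize, there is no
infinite sequence of better and better frames.

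For $b \in B$, $\alpha \in \NN_0^I$ and $\beta \in \ZZ^r$ we have
\begin{equation} \label{eqMonomial}
  \Phi(b s^\beta u^\alpha) = b s^\beta \cdot \omega^\beta z^{d\alpha}
  + \cdots, \qquad \text{where } z^{d\alpha} := \prod_{i \in I}
  z_i^{d_i \alpha_i}.
\end{equation}

\begin{prop} \label{pReduce}
  Given a frame and $a \in R_c$, one can in finitely many steps either
  write $a$ as an element of $B[u,s^{\pm 1}]$ or find a better frame.
\end{prop}

\begin{proof}
  Assume $a \ne 0$ and use induction on $\deg(a)$. Suppose that every
  top term of $a$ has the form $\gamma \omega^\beta z^{d\alpha}$. For
  each of them, $b := \gamma s^{-\beta}$ lies in $B$ by
  Lemma~\ref{lBinom}(a). By~\eqref{eqMonomial}, subtracting the
  corresponding elements $b s^\beta u^\alpha$ from $a$ leaves zero or
  an element of smaller degree, and the induction applies.

  Otherwise some top term $\gamma \chi z^e$ falls under one of the
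  three cases below. In the last two we use the following consequence
  of Lemma~\ref{lBinom}: if $0 < j \le e_i$ and
  $\delta := \binom{e_i}{j} \gamma \ne 0$, then after inverting the
  semi-invariant $\delta$ we have
  \begin{equation} \label{eqNew}
    \Phi(v/\delta) = z_i^j + \cdots.
  \end{equation}

  \emph{Case 1: $\chi \notin L$.} Invert $\gamma$ and choose a basis
  of the group generated by $L$ and $\chi$. Its members are weights of
  power products of $\gamma^{\pm 1}$ and the $s_j^{\pm 1}$, which we
  take as the new $s_j$. This enlarges $L$.

  \emph{Case 2: $e_i > 0$ for some $i \notin I$.} Use~\eqref{eqNew}
  with $j = e_i$ and set $u_i := v/\delta$. This enlarges $I$.

  \emph{Case 3: $d_i \nmid e_i$ for some $i \in I$.} If
  $\binom{d_i}{j} \ne 0$ in $R_c$ for some $0 < j < d_i$,
  use~\eqref{eqNew} for the top term $z_i^{d_i}$ of $u_i$ and
  this~$j$. If not, write $e_i = q d_i + j$ with $0 < j < d_i$. In the
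  polynomial ring $R_c[x]$ we then have
  \[
  (1 + x)^{e_i} = (1 + x^{d_i})^q (1 + x)^j,
  \]
  so $\binom{e_i}{j} = 1$ in $R_c$, and we use~\eqref{eqNew} for
  $\gamma \chi z^e$ and this~$j$. Either way, replacing $u_i$ by
  $v/\delta$ lowers $d_i$.
\end{proof}

\begin{cor} \label{cComplete}
  A complete frame exists.
\end{cor}

\begin{proof}
  Apply Proposition~\ref{pReduce} to a frame for which there is no
  better one.
\end{proof}

If $R$ is finitely generated, it is enough to test the generators.

\begin{alg}[Computation of a complete frame] \label{aFrame} \mbox{}
  \begin{description}
  \item[Input] A group $G$ in standard solvable form with its
    characters $\chi_i$, and an action $\Phi$ on
    $R = K[a_1,\ldots,a_n] \ne 0$. We must be able to add and multiply
    in $R$, and to test for zero in its localizations at single
    elements.
  \item[Output] A complete frame, and expressions for
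    $1/c,a_1,\ldots,a_n$ as elements of $B[u,s^{\pm 1}]$.
  \end{description}
  \begin{enumerate}
  \item Rewrite $\Phi$ in the coordinates~\eqref{eqFactor}, by
    composing its restrictions along the $\lambda_i$ and $\tau$. Start
    with the trivial frame.
  \item Apply Proposition~\ref{pReduce} to $1/c,a_1,\ldots,a_n$. As
    soon as a better frame appears, adopt it and restart this step. If
    none appears, return the frame and the expressions found.
  \end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness of Algorithm~\ref{aFrame}]
  The proof of Proposition~\ref{pReduce} uses only evaluations of
  $\Phi$, ring operations, zero tests and integer arithmetic. There
  are finitely many restarts. At the end, the $K$-algebra
  $B[u,s^{\pm 1}]$ contains generators of $R_c$.
\end{proof}

\begin{ex}
  Let the affine group of the line, for which $l = m = 1$ and
  $\chi_1 = t$, act on $n \ge 2$ points by $\Phi(a_i) = z + a_i t$.
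  The top term $z$ of $a_1$ falls under Case~2, and $u_1 = a_1$ is
  found as the coefficient of $t$. Next $a_2$ is reduced to
  $a_2 - a_1$, whose top term $(a_2 - a_1) t$ falls under Case~1. This
  gives $c = s_1 = a_2 - a_1$. Now the frame is complete, with
  $a_i = u_1 + \frac{a_i - a_1}{a_2 - a_1}\, s_1$.
\end{ex}

\section{The quotient} \label{sQuotient}

It remains to translate a complete frame into geometry. We first
recall the notions involved.

\begin{defi}[{\cite[Section~2]{Ke}}] \label{dExcellent}
  Let $G$ act on a $K$-scheme $X$, and let $F$ be a faithfully flat
  $K$-scheme with a $K$-point. A morphism $p \colon X \to Y$ is an
  \emph{excellent quotient} with fibers $F$ if there is a
  $Y$-isomorphism $X \cong F \times Y$ such that, with
  $\sigma \colon Y \to X$ the cross section given by the point of $F$,
  \begin{enumerate}
  \item[(i)] $p(g \xi) = p(\xi)$ for all $g \in G$ and $\xi \in X$,
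  \item[(ii)] the morphism $G \times Y \to X$,
    $(g,\eta) \mapsto g \sigma(\eta)$, is surjective, and
  \item[(iii)] for every morphism $Y' \to Y$, the invariant functions
    on $X \times_Y Y'$ are exactly the pull-backs of functions on
    $Y'$.
  \end{enumerate}
\end{defi}

A morphism $p$ satisfying~(i) is a \emph{geometric quotient} if $p$
and $G \times X \to X \times_Y X$ are surjective, $Y$ has the quotient
topology, and $\mathcal{O}_Y = (p_* \mathcal{O}_X)^G$. It is
\emph{universal} if this remains true after every base change
\cite[Definitions~0.6 and~0.7]{MFK}. An algebra over a field is a
\emph{complete intersection} if it has a presentation by $N$
generators and $M$ relations and has dimension $N - M$.

\begin{theorem}[Kemper] \label{tMain}
  Let $K$ be a ring, $R \ne 0$ a $K$-algebra, and $G$ a group scheme
  in standard solvable form over $K$ that acts on $\Spec(R)$. There is
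  a nonzero semi-invariant $c \in R$ with the following properties,
  where $B = (R_c)^G$.
  \begin{enumerate}
  \item[(a)] $p \colon X = \Spec(R_c) \to Y = \Spec(B)$ is an
    excellent quotient with fibers
    \[
    F = \Spec K[x_1,\ldots,x_k,y_1^{\pm 1},\ldots,y_r^{\pm 1}],
    \]
    where $r = 0$ for unipotent $G$. It is faithfully flat and a
    universal geometric quotient.
  \item[(b)] Let $R_c \ne 0$. The kernel of the $B$-algebra
    homomorphism $\pi \colon R_c \to B$ belonging to the cross section
    has $k + r$ generators. If $R_c$ is Noetherian, then
    $\dim(B) = \dim(R_c) - (k + r)$. If $K$ is a field and one of $R$
    and $R_c$ is a complete intersection, then so is $B$.
  \item[(c)] Every generating set of $R_c$ is mapped by $\pi$ to one
    of $B$. Under the assumptions of Algorithm~\ref{aFrame}, that
    algorithm yields $c$, generators of $B$, the isomorphism
    $X \cong F \times Y$, the map $\pi$, and its kernel. It needs no
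    Gr\"obner bases beyond any used for the assumed operations in $R$.
  \item[(d)] If $R$ is a domain, then $\Quot(R)^G = \Quot(B)$. In
    particular, the generators from~(c) generate the invariant field.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Take a complete frame and put $k := |I|$. If $G$ is unipotent, then
  $m = 0$ and hence $r = 0$. Consider a finite sum
  $a = \sum b_{\alpha\beta} s^\beta u^\alpha$ with invariant
  coefficients, not all zero. The monomials $\omega^\beta z^{d\alpha}$
  are pairwise distinct and the $s^\beta$ are units,
  so~\eqref{eqMonomial} shows:
  \begin{enumerate}
  \item[$(*)$] $a$ is nonzero, and its top terms are the nonzero
    $b_{\alpha\beta} s^\beta \cdot \omega^\beta z^{d\alpha}$ of
    largest degree. In particular, if $a$ is invariant, then only
    $\alpha = 0$, $\beta = 0$ occurs in the sum.
  \end{enumerate}
  Therefore sending $x$ to $u$ and $y$ to $s$ defines an isomorphism
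  \begin{equation} \label{eqIso}
    B[x_1,\ldots,x_k,y_1^{\pm 1},\ldots,y_r^{\pm 1}]
    \xrightarrow{\ \sim\ } R_c.
  \end{equation}

  (a) By~\eqref{eqIso}, $X \cong F \times Y$ over $Y$, and $p$ is
  faithfully flat. Let $\sigma$ be the cross section $u = 0$, $s = 1$.
  Condition~(i) holds because $B$ consists of invariants.

  For~(ii), let $\xi$ be a point of $X$ with values in an
  algebraically closed field $\Omega$. We look for
  $g = (z,t) \in G(\Omega)$ with $s_j(g \xi) = 1$ and $u_i(g \xi) = 0$
  for all $j$ and $i$. The first equations read
  $\omega_j(t) = s_j(\xi)^{-1}$. They have a solution $t$, since every
  homomorphism from $L$ to the divisible group $\Omega^\times$ extends
  to all characters. The equation $u_i(g \xi) = 0$ is monic of degree
  $d_i > 0$ in $z_i$ and does not involve $z_1,\ldots,z_{i-1}$. So we
  can choose $z_l,\ldots,z_1$ in turn. The points $g \xi$ and
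  $\sigma(p(\xi))$ now agree on $B$, $u$ and $s$, whence
  \begin{equation} \label{eqOrbit}
    g \xi = \sigma(p(\xi)).
  \end{equation}
  This proves~(ii).

  If $Y' = \Spec(B')$ is affine, then~(iii) follows from~$(*)$, which
  holds for the same reason in $B' \otimes_B R_c = B'[u,s^{\pm 1}]$.
  For general $Y'$, an invariant function equals the pull-back of its
  restriction to the cross section, since this can be checked over
  affine open subsets of $Y'$. So $p$ is an excellent quotient.

  The existence of a cross section implies that $p$ is surjective,
  that $Y$ has the quotient topology, and that
  $\mathcal{O}_Y \to p_* \mathcal{O}_X$ is injective. The image of
  this map is $(p_* \mathcal{O}_X)^G$ by~(iii). By~\eqref{eqOrbit},
  two geometric points in the same fiber lie in the same orbit. So $p$
  is a geometric quotient. It is universal because the cross section,
  (i), (iii) and~\eqref{eqOrbit} survive base change.

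  (b) By~\eqref{eqIso}, $\pi$ induces an isomorphism
  \begin{equation} \label{eqPresentation}
    R_c/(u_i,\, s_j - 1 \mid i \in I,\ 1 \le j \le r) \cong B.
  \end{equation}
  If $R_c$ is Noetherian, then so is $B$, and~\eqref{eqIso} gives the
  dimension formula. Thus the $k + r$ relations
  in~\eqref{eqPresentation} lower the dimension by $k + r$, so $B$ is
  a complete intersection if $R_c$ is. If $R$ is one, then so is
  $R_c = R[x]/(c x - 1)$: being nonzero, it has dimension at least
  $(N + 1) - (M + 1) = \dim(R)$ by Krull's principal ideal theorem,
  and localizing does not raise the dimension.

  (c) The first claim holds since $\pi$ is surjective. The frame
  returned by the algorithm gives~\eqref{eqIso}
  and~\eqref{eqPresentation}, and the returned expressions give the
  inverse of~\eqref{eqIso}. Substituting $u = 0$ and $s = 1$ in them
  yields $\pi(1/c),\pi(a_1),\ldots,\pi(a_n)$, which determine $\pi$
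  and generate $B$. (If $R$ is a polynomial
  ring,~\eqref{eqPresentation} also provides a presentation of $B$.)

  (d) A nonzero fraction $a/a'$ is invariant if and only if
  $a' \Phi(a) = a \Phi(a')$. In that case $\Phi(a)$ and $\Phi(a')$ are
  proportional, so $a/a' = \gamma/\gamma'$ for top terms $\gamma \mu$
  of $a$ and $\gamma' \mu$ of $a'$ with the same monomial $\mu$.
  By~$(*)$, $\gamma$ and $\gamma'$ lie in $B s^\beta$ for the same
  $\beta$. Hence $a/a' \in \Quot(B)$. The other inclusion is clear.
\end{proof}

\begin{rem}
  Kemper's extension to quasi-affine schemes follows as well. If $G$
  acts on a nonempty quasi-affine scheme $Z$, then $Z$ is a $G$-stable
  open subscheme of $\Spec(R)$ for $R = \Gamma(Z,\mathcal{O}_Z)$. With
  the notation of the theorem, \eqref{eqOrbit} shows that
  $Z_c := Z \cap X$ is the preimage of the open set
  $\sigma^{-1}(Z_c) \subseteq Y$. So $Z_c \to \sigma^{-1}(Z_c)$ is a
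  base change of $p$, and thus an excellent quotient with fibers $F$.
  If $Z$ is reduced, then $Z_c \ne \emptyset$.
\end{rem}

\section{The hypotheses} \label{sHyp}

This section justifies the two comments on hypotheses made earlier.

\begin{rem} \label{rCharacters}
  Theorem~\ref{tMain} remains true if only (1)--(3) of
  Definition~\ref{dStandard} are assumed. Conjugation on
  $G_i/G_{i-1} \cong \Ga$ is given by the polynomial
  $P_i := z_i(g \lambda_i(w) g^{-1}) \in K[z,t^{\pm 1},w]$. The
  finitely many coefficients of the $P_i$ lie in $K$, so they are
  invariants. Run through them and invert each one that is nonzero in
  the current localization of $R$. This produces $c_0 \in K$ with
  nonzero image in $R$. If $R_{c_0} = 0$, the theorem holds trivially
  with $c = c_0$.

  Otherwise let $K'$ be the image of $K_{c_0}$ in $R_{c_0}$. In $K'$,
  every coefficient of $P_i$ is zero or a unit. Over a residue field
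  $\kappa$ of $K'$, the map $w \mapsto P_i$ is an automorphism, fixing
  $0$, of the affine line over the domain $\kappa[z,t^{\pm 1}]$. So
  there $P_i$ is a unit times $w$, that is, a constant multiple of
  $\chi_i w$ for a character $\chi_i$. No unit vanishes in $\kappa$,
  so the same holds over $K'$, and setting $g = 1$ shows that the
  constant is~$1$. Hence~(4) holds over $K'$, and both the proof and
  the algorithm apply if we start from $c = c_0$ in place of $c = 1$.
\end{rem}

The following example shows that without a Noetherian hypothesis, the
dimension formula in Theorem~\ref{tMain}(b) can fail for every choice
of $c$. It combines infinitely many copies of a classical ring of
dimension one whose polynomial ring has dimension three
(cf.~Seidenberg~\cite{Se}).

\begin{ex}
  Let $E = \QQ(y_1,y_2,\ldots)$ be a rational function field, and for
  $n \ge 1$ put
  \[
  E_n = \QQ(y_1,\ldots,y_{n-1}), \qquad D_n = \{f \in E[v] \mid f(n)
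  \in E_n\}, \qquad D = \bigcap_{n \ge 1} D_n.
  \]
  The only prime of $D_n$ containing $v - n$ is the maximal ideal
  $(v - n)E[v]$. The other nonzero primes come from the principal
  ideal domain $E[v]_{v-n}$, and each contains an $f$ with $f(n) = 1$.
  So $\dim(D_n) = 1$. For a prime $\mathfrak{p}$ of $D$ there is an
  $n$ with $v - j \notin \mathfrak{p}$ for all $j \ne n$. Every
  element of $D_n$ lies in almost all $D_j$, so a product of such
  factors $v - j$ multiplies it into $D$. Hence $D_{\mathfrak{p}}$ is
  a localization of $D_n$, and $\dim(D) \le 1$.

  Let $G = \Ga$ act on $R = D[x]$ by translating $x$. A nonzero
  semi-invariant $c$ lies in $D$, we have $(R_c)^G = D_c$, and
  comparing transcendence degrees forces $k + r = 1$. Choose $n$ with
  $c(n) \ne 0$, and consider the kernels in $R$ of the substitutions
  \[
  x \mapsto y_n, \qquad v \mapsto n, \qquad (v,x) \mapsto (n,0).
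  \]
  These primes avoid $c$, and they form a chain because $y_n$ is
  transcendental over $E_n$. The elements
  $(x - y_n) \prod_{j \le n} (v - j)$, $v - n$ and $x$ show that the
  first is nonzero and that the inclusions are strict. So
  $\dim(R_c) \ge 3$, whereas $\dim(D_c) + k + r \le 2$.
\end{ex}

\end{document}
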